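\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\OL}{{\rm OL}}
\newcommand{\ROL}{{\rm ROL}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\dg}{\mathfrak D}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Pf}{\noindent{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}

\begin{document}

\title[The maximal classes for the trace formula]{The trace formula for relatively trace class perturbations: the maximal classes of functions and of pairs of operators}
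\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the functions for which the Lifshits--Krein trace formula holds for all relatively trace class perturbations. They are the functions whose operator Lipschitz seminorm on $\{|x|\ge R\}$ is $O((1+R)^{-1})$, and the relatively operator Lipschitz functions are exactly the bounded ones among them. This extends the trace formula of Aleksandrov and Peller and corrects their description of the maximal class. We also describe all pairs $\{A,B\}$ such that $f(B)-f(A)$ is of trace class for every $f$ in this class, and prove the trace formula for each of them, with $\int|\xi(t)|(1+|t|)^{-1}\,\rd t<\infty$. Both descriptions are obtained for every weight $(1+|t|)^{-\g}$, $0<\g<2$. Finally, up to conjugation by a unitary operator in $I+\bS_1$, relatively trace class perturbations are the only ones under which all relatively operator Lipschitz functions have trace class increments.
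\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

The subject of this paper is the Lifshits--Krein trace formula
\begin{equation}\label{tf}
\trace\big(f(B)-f(A)\big)=\int_\R f'(t)\xi(t)\,\rd t
\end{equation}
for self-adjoint operators $A$ and $B$ whose difference is small relative to $A$. We ask for which functions, and for which pairs of operators, it is valid.

We first recall the classical cases. For a continuous function $f$ and a closed set $F\subset\R$, let $\|f\|_{\OL(F)}$ be the least $c\in[0,\infty]$ such that $\|f(B)-f(A)\|\le c\|B-A\|$ for all bounded self-adjoint $A$, $B$ with spectra in $F$. The functions with $\|f\|_{\OL}=\|f\|_{\OL(\R)}<\infty$ form the class $\OL$ of {\it operator Lipschitz functions}. If $B-A$ is in the trace class $\bS_1$, then \eqref{tf} holds with an integrable {\it spectral shift function} $\xi$ \cite{L,K}, and Peller \cite{P} proved that the maximal class of functions is $\OL$. If only the difference of the resolvents is in $\bS_1$, then $\xi$ is integrable with weight $\jp t^{-2}$, where $\jp t=(1+t^2)^{1/2}$, and the maximal class consists of the resolvent Lipschitz functions \cite{AP2,MNP}.

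Between these cases lie the {\it relatively trace class perturbations}, for which $B=A+K$ and $K(A+\ri I)^{-1}\in\bS_1$. Chattopadhyay and Skripka \cite{CS} found that $\xi$ is then integrable with weight $\jp t^{-1}$. Aleksandrov and Peller \cite{AP3} introduced the class $\ROL$ of {\it relatively operator Lipschitz functions}: bounded continuous functions such that
\begin{equation}\label{rol}
\|f(B)-f(A)\|\le\const\|(B-A)(A+\ri I)^{-1}\|
\end{equation}
whenever $B-A$ is a relatively bounded perturbation of $A$. Their main results, Theorems 9.1 and 9.4, state that \eqref{tf} holds for $f\in\ROL$ and that $\ROL$ is the maximal class. Recently Aleksandrov, Peller and Zhukov \cite{APZ} studied the stronger hypothesis $K(A+\ri I)^{-\g}\in\bS_1$, $0<\g<1$. They obtained the trace formula, the optimal weight, and a description of the maximal class by means of a weighted divided difference. For $\g=1$ they quote \cite{AP3}.

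Two points in \cite{AP3} need correction. First, the proof of \eqref{tf} uses the assertion (Theorem 6.1 there) that $\ROL$ is contained in
$$\fM_{\OL}=\{f:\ (x+\ri)f\in\OL\}.$$
This fails for $x/\jp x$, so that proof covers only $\fM_\OL$. (That $x/\jp x$ has trace class increments under relatively trace class perturbations is known from \cite[Theorem 2.2]{GLMST}.) Second, $\ROL$ is not maximal: we shall see that \eqref{tf} holds for $\log(1+x^2)$.

\medskip
\noindent{\bf Definition.} Let $0<\g<2$ and $\Omega_R=\{x\in\R:|x|\ge R\}$. A continuous function $f$ on $\R$ belongs to $\OL_\g$ if
$$\|f\|_{\OL(\Omega_R)}\le\const\jp R^{-\g},\qquad R\ge0.$$

Our results are as follows.

\smallskip
{\bf I.} {\it Formula \eqref{tf} holds for all relatively trace class perturbations if and only if $f\in\OL_1$. Moreover,}
$$\fM_\OL\subsetneq\ROL=\OL_1\cap L^\infty\subsetneq\OL_1.$$
The same holds for the condition $K\jp A^{-\g}\in\bS_1$ and the class $\OL_\g$: this class is maximal for every $\g\in(0,2)$. See Theorems \ref{ROL} and \ref{max}.

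\smallskip
{\bf II.} {\it For arbitrary self-adjoint $A$ and $B$, the operator $f(B)-f(A)$ is in $\bS_1$ for all $f\in\OL_\g$ if and only if the series
\begin{equation}\label{ser}
\sum_{k\ge0}2^{k(2-\g)}\Big((B+\ri2^kI)^{-1}-(A+\ri2^kI)^{-1}\Big)
\end{equation}
converges unconditionally in $\bS_1$. For every such pair, \eqref{tf} holds for all $f\in\OL_\g$ with a real function $\xi$ satisfying}
\begin{equation}\label{wt}
\int_\R|\xi(t)|\jp t^{-\g}\,\rd t<\infty.
\end{equation}
See Theorems \ref{crit} and \ref{main}. So the only hypothesis on the pair is that the left-hand side of \eqref{tf} makes sense. Every real function satisfying \eqref{wt} occurs (Theorem \ref{inv}).

\smallskip
{\bf III.} {\it The operator $f(B)-f(A)$ is in $\bS_1$ for all $f\in\ROL$ if and only if $B=W(A+K)W^*$, where $K$ is a relatively trace class perturbation of $A$ and $W$ is unitary with $W-I\in\bS_1$.} The trace formula holds for these pairs too. See Theorems \ref{struct} and \ref{trW}.

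\smallskip
For $\g<1$, statement I and the optimality of the weight concern the questions treated in \cite{APZ}; our proofs do not use that paper. Several of our tools come from earlier work. Splitting the weight equally between $A$ and $B$ goes back to \cite{BS3} and \cite[\S\,6]{GLMST}. Estimates of $f(B)-f(A)$ through trace norms of resolvent differences are used in \cite{FP}. The averaging over signs in \S\S\,\ref{sCrit} and \ref{sStr} is in the spirit of Johnson and Parrott \cite{JP}.

In \S\,\ref{sPert} we show that \eqref{ser} converges for relatively trace class perturbations and for their form analogues. After recalling double operator integrals in \S\,\ref{sDOI}, we characterize $\OL_\g$ in \S\,\ref{sClass} and $\ROL$ in \S\,\ref{sROL}. The criterion in II is proved in \S\,\ref{sCrit}, the necessity of the condition $f\in\OL_\g$ in \S\,\ref{sNec}, and statement III in \S\,\ref{sStr}. The trace formula is the subject of \S\,\ref{sTr}.

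\section{\bf Relatively trace class perturbations and resolvent differences}\label{sPert}

Throughout, Hilbert spaces are separable, $0<\g<2$, and constants may depend on $\g$. We write $E_A$ for the spectral measure of $A$, put $R_A(s)=(A+\ri sI)^{-1}$, and denote by $\mathscr D_A$ the union of the ranges of the projections $E_A([-M,M])$.

An expression with unbounded functions of $B$ on the left and of $A$ on the right is understood as a form on $\mathscr D_A\times\mathscr D_B$. It is said to be bounded, or of trace class, if it is the form of such an operator. In particular, for continuous $f$ and bounded $X$, the equality $f(B)-f(A)=X$ means that
\begin{equation}\label{form}
(u,\bar f(B)v)-(f(A)u,v)=(Xu,v),\qquad u\in\mathscr D_A,\ v\in\mathscr D_B.
\end{equation}
Since $\mathscr D_A$ and $\mathscr D_B$ are cores for $f(A)$ and $\bar f(B)$, this is equivalent to $f(B)=f(A)+X$, with equality of domains.

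For bounded positive $S$ and $T$, the three lines theorem gives
\begin{equation}\label{3l}
\|S^{1/2}ZT^{1/2}\|\le\max\{\|SZ\|,\|ZT\|\}
\end{equation}
in the operator norm and in the trace norm. We apply this to forms by compressing them with spectral projections. We also use the inequality
\begin{equation}\label{geo}
\sum_{k\ge0}\frac{2^{k(2-\g)}\jp x^\g}{x^2+4^k}\le\const,\qquad x\in\R,
\end{equation}
which follows by summing separately over $2^k\le\jp x$ and $2^k>\jp x$.

\medskip
\noindent{\bf Definition.} A symmetric operator $K$ on $\Dom A$ is a {\it $\g$-relatively trace class perturbation} of $A$ if $A+K$ is self-adjoint on $\Dom A$ and $K\jp A^{-\g}\in\bS_1$.

\medskip
For $\g\le1$ the self-adjointness is automatic, since $K$ is relatively compact. For $\g=1$ we omit the prefix. Unlike \cite{AP3}, we do not require $K$ to have a self-adjoint extension.

If $\g\le1$, one can also add to $A$ the form $\jp A^{\g/2}T\jp A^{\g/2}$, where $T=T^*\in\bS_1$. Put $J=\operatorname{sign}T$, $G=|T|^{1/2}\jp A^{\g/2}$ and $\Theta(s)=|T|^{1/2}\jp A^\g R_A(s)|T|^{1/2}$. Then $\|\Theta(s)\|\to0$ as $s\to\infty$, because $T$ is compact. The {\it form sum} is the self-adjoint operator $B$ such that, for large $s$,
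\begin{equation}\label{fs}
R_B(s)=R_A(s)-\big(GR_A(-s)\big)^*J\big(I+\Theta(s)J\big)^{-1}GR_A(s),
\end{equation}
see \cite[Ch.~1, \S\S\,9, 10]{Y}. An example, for $1/2<\g\le1$, is $-\rd^2/\rd x^2+\mu$ with a finite real measure $\mu$ on $\R$.

\begin{thm}\label{abs}
Series \eqref{ser} converges absolutely in $\bS_1$ if $B-A$ is a $\g$-relatively trace class perturbation of $A$, and also if $\g\le1$ and $B$ is a form sum as above.
\end{thm}

\Pf By \eqref{geo} and the spectral theorem, every Hilbert--Schmidt operator $S$ satisfies
\begin{equation}\label{hs}
\sum_k2^{k(2-\g)}\big\|\jp A^{\g/2}R_A(\pm2^k)S\big\|_{\bS_2}^2\le\const\|S\|_{\bS_2}^2.
\end{equation}
For a form sum, the result follows from \eqref{fs}, \eqref{hs} and the Cauchy--Schwarz inequality. The finitely many initial terms cause no difficulty: if $R_B(s)-R_A(s)\in\bS_1$ for one $s$, then this is so for all $s\ne0$.

In the first case put $K=B-A$. By \eqref{3l}, $T=\jp A^{-\g/2}K\jp A^{-\g/2}\in\bS_1$. Factoring $T$ into two Hilbert--Schmidt operators and using \eqref{hs}, we get
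$$\sum_k2^{k(2-\g)}\|R_A(2^k)KR_A(2^k)\|_{\bS_1}<\infty.$$
The resolvent identity, applied twice, gives
$$R_A(s)-R_B(s)=\big(I-(KR_B(-s))^*\big)R_A(s)KR_A(s).$$
Finally, $\|KR_B(-s)\|\le\|KR_B(-1)\|<\infty$ for $s\ge1$, since $\Dom B=\Dom A$. \bl

\section{\bf Double operator integrals and Schur multipliers}\label{sDOI}

The facts in this section are known; see \cite[Ch.~2, 3]{AP1}. For closed sets $F_1,F_2\subset\R$, the algebra $\fM(F_1\times F_2)$ of {\it Schur multipliers} consists of the functions $\Phi(x,y)=\sum_n a_n(x)b_n(y)$ with Borel $a_n$, $b_n$ and
$$\sup_x\Big(\sum|a_n(x)|^2\Big)^{1/2}\sup_y\Big(\sum|b_n(y)|^2\Big)^{1/2}<\infty.$$
The norm of $\Phi$ is the infimum of these products. For finite sets it equals the norm of entrywise multiplication by $\Phi$ on matrices with the trace norm. We write $\fM=\fM(\R^2)$. For $\Phi\in\fM$, the double operator integral
$$\iint\Phi\,\rd E_B\,Q\,\rd E_A=\sum_na_n(B)Qb_n(A)$$
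is at most $\|\Phi\|_\fM\|Q\|$, in the operator norm and in the trace norm.

Let $(\dg f)(x,y)=(f(x)-f(y))/(x-y)$, with the value $f'(x)$ on the diagonal when $f$ is differentiable. Let $F$ be a closed set without isolated points and let $f$ be continuous. Then
\begin{equation}\label{fin}
\|f\|_{\OL(F)}=\sup\big\{\|\dg f\|_{\fM(\Lambda_1\times\Lambda_2)}:\ \Lambda_1,\Lambda_2\subset F\text{ finite and disjoint}\big\}.
\end{equation}
If this number is finite, then $f$ is differentiable on $F$ and $\|f\|_{\OL(F)}=\|\dg f\|_{\fM(F\times F)}$. If $f\in\OL$, the limit $\lim_{|t|\to\infty}f(t)/t$ exists. If $h\in C^2$ and $h'$ is supported in $[-4,4]$, then $\|h\|_\OL\le\const\|h''\|_{L^\infty}$.

Let $u$ and $v$ be continuous functions without zeros. If $\Phi=u(x)v(y)\dg f\in\fM$ and $Q=u(B)^{-1}(B-A)v(A)^{-1}$ is bounded, then
\begin{equation}\label{doi}
f(B)-f(A)=\iint\Phi\,\rd E_B\,Q\,\rd E_A.
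\end{equation}
Indeed, after compression by $E_B([-M,M])$ and $E_A([-M,M])$ this is the Birman--Solomyak formula \cite{BS2} for bounded operators.

A bounded differentiable function $h$ is {\it resolvent Lipschitz} if
$$\|h\|_{\mathscr A}=\|h\|_{L^\infty}+\|(x+\ri)(y+\ri)\dg h\|_\fM<\infty.$$
By the Leibniz rule these functions form a normed algebra $\mathscr A$. It contains all functions that are smooth on the circle $\widehat\R=\R\cup\{\infty\}$. For $u=v=x+\ri$, the operator $Q$ in \eqref{doi} is $R_A(1)-R_B(1)$.

\section{\bf The classes $\OL_\g$ and weighted divided differences}\label{sClass}

\begin{lem}\label{cpt}
If $h\in\OL$ is constant on $\Omega_4$, then $\|(x+\ri)(y+\ri)\dg h\|_\fM\le\const\|h\|_\OL$.
\end{lem}

\Pf We may assume that $h=0$ on $\Omega_4$, so that $|h|\le4\|h\|_\OL$. On $[-8,8]^2$ the factors $x+\ri$ and $y+\ri$ are bounded, and on $\Omega_8\times\Omega_8$ we have $\dg h=0$. On $[-8,8]\times\Omega_8$ our function equals
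$$-\sum_{n\ge0}(x+\ri)h(x)x^n\cdot(1+\ri/y)y^{-n},$$
and the $n$th term has norm at most $\const2^{-n}\|h\|_\OL$. The remaining rectangle is symmetric to this one. \bl

Fix a smooth function $\sigma$ with $0\le\sigma\le1$, $\sigma=0$ on $[-1,1]$ and $\sigma=1$ on $\Omega_2$. For $R>0$ put
$$f_R(x)=f(R)+\sigma(x/R)^2\big(f(x)-f(R)\big).$$

\begin{lem}\label{cut}
If $f\in\OL$, then $\|f_R\|_\OL\le\const\|f\|_{\OL(\Omega_R)}$.
\end{lem}

\Pf By dilation we may assume that $R=1$, and also that $f(1)=0$. Put $L=\|f\|_{\OL(\Omega_1)}$. Then $|\sigma f|\le2L|x|$. We have
$$\dg(\sigma^2f)=\sigma(x)\sigma(y)\dg f+\big((\sigma f)(x)+(\sigma f)(y)\big)\dg\sigma.$$
The first term is supported in $\Omega_1\times\Omega_1$ and has norm at most $L$. The second has norm at most $\const L$, since $(x+\ri)(y+\ri)\dg\sigma\in\fM$. \bl

\begin{thm}\label{class}
For a continuous function $f$ on $\R$ the following are equivalent:

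{\rm(a)} $f\in\OL_\g$;

{\rm(b)} $f=f(0)+\sum_{k\ge0}g_k$, where $g_k(x)=2^{k(1-\g)}h_k(2^{-k}x)$, $\sup_k\|h_k\|_\OL<\infty$, each $h_k$ is constant on $\Omega_4$, $h_0(0)=0$, and $h_k=0$ on $[-1,1]$ for $k\ge1$;

{\rm(c)} $f$ is differentiable and $\jp x^{\g/2}\jp y^{\g/2}\dg f\in\fM$.
\end{thm}

\Pf (a)$\Rightarrow$(b). Put $F_0=f$ and $F_k=f_{2^k}$ for $k\ge1$. For $k\ge1$, the function $F_k$ is constant on $[-2^k,2^k]$ and equals $f$ on $\Omega_{2^{k+1}}$. By Lemma \ref{cut}, $\|F_k\|_\OL\le\const2^{-k\g}$. Let
\begin{equation}\label{gk}
g_k=F_k-F_{k+1}-F_k(0)+F_{k+1}(0).
\end{equation}
Then $\sum_{k<n}g_k=f-f(0)$ on $[-2^n,2^n]$, and $\|h_k\|_\OL=2^{k\g}\|g_k\|_\OL\le\const$. The other properties are immediate.

(b)$\Rightarrow$(c). The sum is locally finite. By Lemma \ref{cpt}, the functions $\Psi_k=(x+\ri)(y+\ri)\dg h_k$ are bounded in $\fM$. We have
$$\jp x^{\g/2}\jp y^{\g/2}\dg f=\sum_kw_k(x)w_k(y)\Psi_k(2^{-k}x,2^{-k}y),\qquad w_k(x)=\frac{2^{k(1-\g/2)}\jp x^{\g/2}}{x+\ri2^k}.$$
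By \eqref{geo}, $\sum|w_k|^2\le\const$. Inserting representations of the $\Psi_k$ with uniformly bounded factors, we obtain (c).

(c)$\Rightarrow$(a). The function $\jp x^{-\g/2}\jp y^{-\g/2}$ has norm $\jp R^{-\g}$ in $\fM(\Omega_R\times\Omega_R)$. \bl

\begin{cor}\label{smooth}
Let $f\in C^2(\R)$ and suppose that
$$|f'(x)|\le\const\jp x^{-\g},\quad|f''(x)|\le\const\jp x^{-\g-1},\quad|f(x)-f(-x)|\le\const\jp x^{1-\g}.$$
Then $f\in\OL_\g$.
\end{cor}

\Pf For $R\ge1$ and $R\le|x|\le2R$ we have $|f(x)-f(R)|\le\const R^{1-\g}$. Hence $|f_R''|\le\const R^{-1-\g}$ on $\R$. The functions $h_k$ defined by \eqref{gk} therefore have uniformly bounded second derivatives, and (b) holds. \bl

Thus $\OL_1$ contains $\log(1+x^2)$, $x/\jp x$ and $\jp x^{\ri}$. It does not contain $\operatorname{arcsinh}x$, since $f(x)-f(-x)$ is bounded for every $f\in\OL_1$.

\section{\bf Relatively operator Lipschitz functions}\label{sROL}

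\begin{thm}\label{ROL}
$\ROL=\OL_1\cap L^\infty$, and $\fM_\OL\subsetneq\ROL\subsetneq\OL_1$.
\end{thm}

\Pf If the spectrum of $A$ lies in $\Omega_R$, then $\|R_A(1)\|\le\jp R^{-1}$. So \eqref{rol} implies that $f\in\OL_1$.

Conversely, let $f\in\OL_1\cap L^\infty$, $K=B-A$ and $\kappa=\|KR_A(1)\|$. If $\kappa\ge1/2$, then $\|f(B)-f(A)\|\le4\kappa\|f\|_{L^\infty}$. If $\kappa<1/2$, then $\Dom B=\Dom A$ and $R_B(1)=R_A(1)(I+KR_A(1))^{-1}$, whence $\|KR_B(1)\|\le2\kappa$. By \eqref{3l},
$$\big\|\jp B^{-1/2}K\jp A^{-1/2}\big\|\le2\kappa.$$
Now \eqref{rol} follows from \eqref{doi} and Theorem \ref{class}(c).

If $f\in\fM_\OL$, then $f$ is bounded and $(x+\ri)\dg f=\dg((x+\ri)f)-f(y)\in\fM$. Hence $f\in\OL_1\cap L^\infty$. The function $x/\jp x$ is in $\OL_1\cap L^\infty$ but not in $\fM_\OL$, because it has different limits at $\pm\infty$. The function $\log(1+x^2)\in\OL_1$ is unbounded. \bl

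\noindent{\bf Remark.} The gap in the proof of Theorem 6.1 of \cite{AP3} is in its last display. There $\|(f(A)-f(B))(A+\ri I)x\|$ is estimated by a multiple of $\|(A-B)R_A(1)\|\,\|(A+\ri I)x\|$, whereas a multiple of $\|A-B\|\,\|x\|$ is needed.

\section{\bf A criterion for the operator differences to be of trace class}\label{sCrit}

For a sequence $\{X_k\}$ in $\bS_1$, put $N\{X_k\}=\sup\|\sum\e_kX_k\|_{\bS_1}$, the supremum being over finitely supported sequences with $|\e_k|\le1$. As a separable dual space, $\bS_1$ contains no copy of $c_0$. By the Bessaga--Pe\l czy\'nski theorem \cite{BP}, $N\{X_k\}<\infty$ if and only if $\sum X_k$ converges unconditionally in $\bS_1$.

\begin{lem}\label{signs}
Let $a_k$, $b_k$ be Borel functions with $\sum|a_k|\le1$ and $\sum|b_k|\le1$. Then each of the numbers
$$N\{a_k(B)X_k\},\qquad N\{X_kb_k(A)\},\qquad\sum_k\|a_k(B)X_kb_k(A)\|_{\bS_1}$$
is at most $N\{X_k\}$.
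\end{lem}

\Pf It suffices to consider finite sequences. Let $\theta_k$ be independent random signs. The first estimate follows from
$$\sum\e_ka_k(B)X_k=\mathbb E\Big(\sum\theta_ka_k(B)\Big)\Big(\sum\theta_l\e_lX_l\Big),$$
and the second is similar. For the third, choose contractions $Z_k$ with $\|a_k(B)X_kb_k(A)\|_{\bS_1}=\trace(b_k(A)Z_ka_k(B)X_k)$. The sum of these norms equals
$$\mathbb E\trace\Big(\Big(\sum\theta_kb_k(A)Z_ka_k(B)\Big)\Big(\sum\theta_lX_l\Big)\Big).$$
The first factor is a contraction by the Cauchy--Schwarz inequality, since $\sum|a_k|^2\le1$ and $\sum|b_k|^2\le1$. \bl

\begin{lem}\label{cg}
Let $f_k$ be continuous functions such that $\sum|f_k|$ converges locally uniformly, and put $f_\e=\sum\e_kf_k$. If $f_\e(B)-f_\e(A)\in\bS_1$ for all $\e\in\ell^\infty$, then $N\{f_k(B)-f_k(A)\}<\infty$.
\end{lem}

\Pf By \eqref{form}, the map $\e\mapsto f_\e(B)-f_\e(A)$ from $\ell^\infty$ to $\bS_1$ has closed graph. \bl

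\begin{thm}\label{crit}
For self-adjoint operators $A$ and $B$ the following are equivalent:

{\rm(a)} $f(B)-f(A)\in\bS_1$ for every $f\in\OL_\g$;

{\rm(b)} the terms of \eqref{ser} are in $\bS_1$ and the series converges unconditionally in $\bS_1$.

\noindent In this case, for $f\in\OL_\g$ and $g_k$ as in Theorem {\rm\ref{class}(b)},
\begin{equation}\label{exp}
f(B)-f(A)=\sum_k\big(g_k(B)-g_k(A)\big),
\end{equation}
with convergence in $\bS_1$.
\end{thm}

\Pf Put $r(x)=\ri/(x+\ri)$. For a bounded function $h$ put
$$\delta_kh=2^{k(1-\g)}\big(h(2^{-k}B)-h(2^{-k}A)\big).$$
Then $X_k=\delta_kr$ is $\ri$ times the $k$th term of \eqref{ser}.

(a)$\Rightarrow$(b). Let $f_k(x)=2^{k(1-\g)}(r(2^{-k}x)-1)$. Then $|f_k(x)|\le2^{-k\g}|x|$, and
$$\dg f_\e=-\ri\sum_k\e_k\frac{2^{k(2-\g)}}{(x+\ri2^k)(y+\ri2^k)}.$$
By \eqref{geo} and Theorem \ref{class}(c), $f_\e\in\OL_\g$ for every $\e\in\ell^\infty$. Lemma \ref{cg} gives $N\{X_k\}<\infty$.

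(b)$\Rightarrow$(a). Take $h_k$ from Theorem \ref{class}(b), so that $g_k(B)-g_k(A)=\delta_kh_k$. By Lemma \ref{cpt}, $\sup\|h_k\|_{\mathscr A}<\infty$, and by \eqref{doi}, $\delta_kh_k\in\bS_1$. It suffices to prove that $N\{\delta_kh_k\}_{k\ge1}<\infty$. Indeed, the series in \eqref{exp} then converges, and its sum satisfies \eqref{form} because $\sum g_k$ is locally finite.

Consider the rational functions
$$p(x)=1+2r(x)-5r(x/2)+2r(x/4),\qquad q(x)=r(x/2)-r(x)=\frac{\ri x}{(x+\ri)(x+2\ri)}.$$
The only zeros of $q$ on $\widehat\R$ are simple zeros at $0$ and $\infty$. A direct computation shows that $p$ vanishes to second order at $0$ and $1-p$ vanishes to second order at $\infty$. Hence $(\sigma-p)/q^2$ is smooth on $\widehat\R$.

Let $c_k$ be the value of $h_k$ on $\Omega_4$; these numbers are bounded. For $k\ge1$, the function $h_k-c_k\sigma$ vanishes outside $\{1\le|x|\le4\}$. Choose $\tau\in C_c^\infty(\R)$ equal to $q^{-2}$ on this set. Then
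$$h_k=c_kp+q^2e_k,\qquad e_k=(h_k-c_k\sigma)\tau+c_k\frac{\sigma-p}{q^2},\qquad\sup_k\|e_k\|_{\mathscr A}<\infty.$$

The operators $\delta_kp$ and $\delta_kq$ are linear combinations of $X_k$, $X_{k+1}$, $X_{k+2}$ with coefficients independent of $k$. So $N\{c_k\delta_kp\}$ and $N\{\delta_kq\}$ are finite. Next,
\begin{align*}
\delta_k(q^2e_k)={}&(qe_k)(2^{-k}B)\,(\delta_kq)+(\delta_kq)\,(qe_k)(2^{-k}A)\\
&+q(2^{-k}B)\,(\delta_ke_k)\,q(2^{-k}A).
\end{align*}
Since $\sum_k|q(2^{-k}x)|\le\const$, Lemma \ref{signs} shows that the first two terms form sequences with finite $N$. Apply \eqref{doi} to $e_k$ and the pair $\{2^{-k}A,2^{-k}B\}$. Multiplication by functions of $B$ on the left and of $A$ on the right commutes with the double operator integral. Hence the trace norm of the third term is at most
$$\|e_k\|_{\mathscr A}\,\big\|q(2^{-k}B)X_kq(2^{-k}A)\big\|_{\bS_1}.$$
These numbers are summable, again by Lemma \ref{signs}. \bl

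\section{\bf The necessity of the condition $f\in\OL_\g$}\label{sNec}

To test a function, it is enough to consider one operator $A$ and its compact perturbations.

\begin{thm}\label{nec}
Let $A$ be a self-adjoint operator with spectrum $\R$, and let $f$ be a continuous function that is not in $\OL_\g$. Then there is a compact self-adjoint operator $K$ such that $K\jp A^{-\g}\in\bS_1$ and $f(A+K)-f(A)\notin\bS_1$.
\end{thm}

\Pf Suppose first that $\|f\|_{\OL(\Omega_R)}>2L$. By \eqref{fin}, there are disjoint finite sets $\Lambda_1,\Lambda_2\subset\Omega_R$ and a matrix $Z$ indexed by $\Lambda_1\times\Lambda_2$ whose entrywise product with $\dg f$ has trace norm greater than $2L\|Z\|_{\bS_1}$. Put
$$D=\operatorname{diag}\Lambda_1\oplus\operatorname{diag}\Lambda_2,\qquad H=\begin{pmatrix}0&Z_1\\Z_1^*&0\end{pmatrix},\qquad (Z_1)_{\lambda\mu}=\frac{Z_{\lambda\mu}}{\lambda-\mu}.$$
Then $\|[f(D),H]\|_{\bS_1}>2L\|Z\|_{\bS_1}=L\|[D,H]\|_{\bS_1}$. So for small $t\ne0$ the matrix $D_t=e^{\ri tH}De^{-\ri tH}$ satisfies $\|f(D_t)-f(D)\|_{\bS_1}>L\|D_t-D\|_{\bS_1}$.

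Since $f\notin\OL_\g$, for each $n\ge1$ we can apply this with some $R=R_n$ and $L=2^n\jp{R_n}^{-\g}$. Take $t$ small, and then take the direct sum of a suitable number of copies. We obtain Hermitian matrices $A_n$ and $K_n$ such that the spectrum of $A_n$ lies in $\Omega_{R_n}$, $\|K_n\|\le2^{-n}$, and
$$2^{-n}\le\jp{R_n}^{-\g}\|K_n\|_{\bS_1}\le2^{1-n},\qquad\|f(A_n+K_n)-f(A_n)\|_{\bS_1}>1.$$

It remains to transfer these matrices to $A$. Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $\bigoplus A_n$, counted with multiplicity. The projections $E_A([\lambda_j-2^{-j},\lambda_j+2^{-j}])$ have infinite rank, so we can choose orthonormal vectors $u_j$ in their ranges. Let $P$ be the projection onto the closed span of the $u_j$, and let
$$Y=\sum_j(\cdot,u_j)(A-\lambda_jI)u_j\in\bS_1.$$
The operator $PY=PYP$ is self-adjoint. So $K_0=PY-Y-Y^*$ is a self-adjoint trace class operator, and $A'=A+K_0$ satisfies $A'u_j=\lambda_ju_j$.

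Identify $A_n$ with the restriction of $A'$ to the span of the corresponding vectors $u_j$, and let $K_n$ act on this span. The span lies in the range of $E_A(\{|x|\ge R_n-1\})$, and so $\|K_n\jp A^{-\g}\|_{\bS_1}\le\const2^{-n}$. Thus $K'=\sum K_n$ is compact and $K'\jp A^{-\g}\in\bS_1$. The difference $f(A'+K')-f(A')$ has infinitely many orthogonal diagonal blocks of trace norm greater than $1$, so it is not in $\bS_1$. Therefore one of the operators $K_0$ and $K_0+K'$ has the required properties. \bl

\section{\bf The pairs that correspond to relatively operator Lipschitz functions}\label{sStr}

If $W$ is unitary, $W-I\in\bS_1$ and $T$ is bounded, then $WTW^*-T=[W-I,T]W^*$. Since $W^*$ commutes with $W-I$, it follows that
\begin{equation}\label{zero}
WTW^*-T\in\bS_1\quad\text{and}\quad\trace(WTW^*-T)=0.
\end{equation}

\begin{thm}\label{struct}
For self-adjoint operators $A$ and $B$ the following are equivalent:

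{\rm(a)} $f(B)-f(A)\in\bS_1$ for every $f\in\ROL$;

{\rm(b)} $B=W(A+K)W^*$, where $K$ is a relatively trace class perturbation of $A$ and $W$ is a unitary operator with $W-I\in\bS_1$.
\end{thm}

\Pf The implication (b)$\Rightarrow$(a) follows from Theorems \ref{abs}, \ref{ROL}, \ref{crit} and \eqref{zero}. Assume (a).

\smallskip
{\it Step 1. An approximate intertwining operator.} Choose real $\f_k\in C_c^\infty(\R)$, $k\ge0$, with $\sum\f_k^2=1$, such that $\f_0$ is supported in $[-2,2]$ and, for $k\ge1$, $\f_k(x)=\f_1(2^{1-k}x)$ is supported in $\{2^{k-1}\le|x|\le2^{k+1}\}$. The function $\psi_k=\sum_{|j-k|\le1}\f_j^2$ equals $1$ on the support of $\f_k$. Put $\chi_k(x)=2^{-k}x\psi_k(x)$.

By Corollary \ref{smooth} and Theorem \ref{ROL}, the functions $\sum\e_k\f_k$ and $\sum\e_k\chi_k$ belong to $\ROL$ for every $\e\in\ell^\infty$. Lemmas \ref{cg} and \ref{signs} now have two consequences. First, the operator $V_0=\sum\f_k(B)\f_k(A)$ satisfies
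$$I-V_0=\sum_k\f_k(B)\big(\f_k(B)-\f_k(A)\big)\in\bS_1.$$
Second, the operators
$$Y_k=\f_k(B)(B-A)\f_k(A)=2^k\f_k(B)\big(\chi_k(B)-\chi_k(A)\big)\f_k(A)$$
satisfy $\sum2^{-k}\|Y_k\|_{\bS_1}<\infty$. Hence $\sum\|Y_kR_A(1)\|_{\bS_1}<\infty$.

For a bounded operator $Z$ that maps $\Dom A$ into $\Dom B$, put $\widetilde Z=(B+\ri I)Z(A+\ri I)^{-1}$. Denote by $\mathscr I(A,B)$ the space of such $Z$ with $\widetilde Z-Z\in\bS_1$. The map $Z\mapsto\widetilde Z$ respects products, so $\mathscr I(B,C)\,\mathscr I(A,B)\subset\mathscr I(A,C)$ for any self-adjoint $A$, $B$, $C$.

For $u\in\mathscr D_A$ we have $V_0u\in\mathscr D_B$ and
$$(B+\ri I)V_0u=\Big(V_0+\sum_kY_kR_A(1)\Big)(A+\ri I)u.$$
Since $B$ is closed and $\mathscr D_A$ is a core for $A$, it follows that $V_0\in\mathscr I(A,B)$. By symmetry, $V_0^*\in\mathscr I(B,A)$.

\smallskip
{\it Step 2. Making it invertible.} Put
$$V=V_0+E_B([-M,M])(I-V_0)E_A([-M,M]).$$
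As $I-V_0$ is compact, $\|I-V\|<1$ for large $M$; we fix such an $M$. The added term is of trace class and is compressed to bounded spectral subspaces. Therefore $I-V\in\bS_1$, $V\in\mathscr I(A,B)$ and $V^*\in\mathscr I(B,A)$.

\smallskip
{\it Step 3. Making it unitary.} The operator $X=V^*V$ is positive and invertible, $X-I\in\bS_1$, and $X\in\mathscr I(A,A)$. Let $z$ be outside the spectrum of $X$. Then $\widetilde X-zI$ is a compact perturbation of an invertible operator. It is injective, because $R_A(1)\widetilde X=XR_A(1)$. Hence it is invertible, and
$$R_A(1)(\widetilde X-zI)^{-1}=(X-zI)^{-1}R_A(1).$$
Integrate this against $z^{-1/2}$ over a contour in the right half-plane that surrounds the spectrum of $X$. We get $R_A(1)\widetilde X^{-1/2}=X^{-1/2}R_A(1)$. The resolvent identity under the same integral shows that $\widetilde X^{-1/2}-X^{-1/2}\in\bS_1$. Thus $X^{-1/2}\in\mathscr I(A,A)$.

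The operator $W=VX^{-1/2}$ is unitary, $W-I\in\bS_1$, $W\in\mathscr I(A,B)$, and $W^*=X^{-1/2}V^*\in\mathscr I(B,A)$. In particular, $W\Dom A=\Dom B$. The operator $K=W^*BW-A$ is symmetric on $\Dom A$, and $KR_A(1)=W^*(\widetilde W-W)\in\bS_1$. \bl

\section{\bf The trace formula}\label{sTr}

We need the following known results.

\smallskip
(i) If $B-A\in\bS_1$, there is a unique real $\xi\in L^1$ such that \eqref{tf} holds for $f\in C_c^\infty(\R)$, and $\trace(B-A)=\int\xi$ \cite{K}. For bounded Borel functions $h$, the Birman--Solomyak formula \cite{BS1} holds:
$$\int_\R h\xi=\int_0^1\trace\big((B-A)h(A+s(B-A))\big)\,\rd s.$$

(ii) If $U_0$, $U_1$ are unitary and $U_1-U_0\in\bS_1$, there is a real $\eta\in L^1(0,2\pi)$ such that
$$\trace\big(\psi(U_1)-\psi(U_0)\big)=\int_0^{2\pi}\frac{\rd\psi(e^{\ri\theta})}{\rd\theta}\,\eta(\theta)\,\rd\theta$$
for smooth $\psi$ on the circle. This is also Krein's theorem; see \cite[Ch.~8]{Y}.

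(iii) If $R_B(1)-R_A(1)\in\bS_1$, there is a real $\xi$, integrable with weight $\jp t^{-2}$, such that \eqref{tf} holds for all $f\in\mathscr A$ \cite{AP2,MNP}.

\smallskip
The validity of \eqref{tf} for $f\in C_c^\infty(\R)$ determines a locally integrable $\xi$ up to an additive constant. The next lemma is a form of the estimate in \cite{CS,AP3}. We include a proof because our $K$ is only symmetric.

\begin{lem}\label{rtc}
If $K$ is a relatively trace class perturbation of $A$ and $B=A+K$, then \eqref{tf} holds for $f\in C_c^\infty(\R)$ with a real function $\xi$ integrable with weight $\jp t^{-1}$.
\end{lem}

\Pf Put $P_n=E_A([-n,n])$, $K_n=P_nKP_n\in\bS_1$ and $C=KR_A(1)$. Then $C_n=K_nR_A(1)=P_nCP_n$ tends to $C$ in $\bS_1$, and $I+C$ is invertible. For $A_s=A+K_m+s(K_n-K_m)$ we have
$$R_{A_s}(1)=R_A(1)\big(I+C_m+s(C_n-C_m)\big)^{-1},$$
and the last factor is uniformly bounded for $0\le s\le1$ and large $m$, $n$.

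Let $\xi_n$ be the integrable spectral shift function for $\{A,A+K_n\}$. Then $\xi_n-\xi_m$ is the one for $\{A+K_m,A+K_n\}$. By (i) with $|h(t)|\le\jp t^{-1}$,
$$\int_\R\frac{|\xi_n-\xi_m|}{\jp t}\,\rd t\le\sup_s\|(K_n-K_m)R_{A_s}(1)\|_{\bS_1}\le\const\|C_n-C_m\|_{\bS_1}.$$
So $\xi_n$ converges in the weighted space $L^1$ to a real function $\xi$. Also $R_{A+K_n}(1)-R_B(1)\to0$ in $\bS_1$. By \eqref{doi}, $f(A+K_n)-f(B)\to0$ in $\bS_1$ for $f\in C_c^\infty(\R)$, and we can pass to the limit in the trace formula. \bl

\begin{thm}\label{main}
Let $0<\g<2$, and let $A$ and $B$ be self-adjoint operators satisfying the equivalent conditions of Theorem {\rm\ref{crit}}. Then there is a real function $\xi$ satisfying \eqref{wt} such that \eqref{tf} holds for every $f\in\OL_\g$. It is unique if $\g\le1$, and unique up to an additive constant if $\g>1$.
\end{thm}

\Pf We first find a real $\xi$ that satisfies \eqref{wt} and gives \eqref{tf} for $f\in C_c^\infty(\R)$. For $\g\ne1$ we use the change of variable from the invariance principle \cite[Ch.~8]{Y}.

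If $\g<1$, put $F(x)=\int_0^x\jp t^{-\g}\rd t$. This is a diffeomorphism of $\R$, and $F\in\OL_\g$ by Corollary \ref{smooth}. Let $\eta\in L^1$ be the spectral shift function for $\{F(A),F(B)\}$. Applying (i) to $f\circ F^{-1}$, we see that $\xi=\eta\circ F$ has the required properties.

If $\g>1$, put $F(x)=c\int_{-\infty}^x\jp t^{-\g}\rd t$, with $c$ chosen so that $F(\R)=(0,2\pi)$. Then $|e^{\ri F(x)}-1|\le\const\jp x^{1-\g}$, and $e^{\ri F}\in\OL_\g$ by Corollary \ref{smooth}. Apply (ii) to $e^{\ri F(A)}$ and $e^{\ri F(B)}$, and again put $\xi=\eta\circ F$.

If $\g=1$, this argument is not available, because $\operatorname{arcsinh}x\notin\OL_1$. Instead, Theorem \ref{struct} gives $B=W(A+K)W^*$. By \eqref{zero}, the function $\xi$ that Lemma \ref{rtc} provides for $\{A,A+K\}$ also serves for $\{A,B\}$.

Now let $f\in\OL_\g$, and take $g_k$ from Theorem \ref{class}(b). By Lemma \ref{cpt} and dilation, $g_k\in\mathscr A$. Our $\xi$ differs from the function in (iii) by a constant, and $\int g_k'=0$. Hence
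$$\trace\big(g_k(B)-g_k(A)\big)=\int_\R g_k'\xi.$$
We have $|g_k'|\le\const2^{-k\g}$, and $g_k'$ vanishes on $\Omega_{2^{k+2}}$. So $\sum|g_k'(t)|\le\const\jp t^{-\g}$. Formula \eqref{tf} follows from \eqref{exp} and the dominated convergence theorem.

For uniqueness, note that a nonzero constant satisfies \eqref{wt} if and only if $\g>1$. \bl

\begin{thm}\label{max}
Let $0<\g<2$. For a continuous function $f$ on $\R$ the following are equivalent:

{\rm(a)} $f\in\OL_\g$;

{\rm(b)} $f(A+K)-f(A)\in\bS_1$ whenever $K$ is a $\g$-relatively trace class perturbation of a self-adjoint operator $A$;

{\rm(c)} $f$ is differentiable, and for all such $A$ and $K$ we have $f(A+K)-f(A)\in\bS_1$ and \eqref{tf} holds with $B=A+K$.
\end{thm}

\Pf Theorems \ref{abs}, \ref{crit} and \ref{main} give (a)$\Rightarrow$(c). The implication (c)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(a) follows from Theorem \ref{nec}. \bl

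By Theorem \ref{abs}, for $\g\le1$ the same class is maximal for the form sums of \S\,\ref{sPert}. We turn to the pairs described in \S\,\ref{sStr}.

\begin{thm}\label{trW}
Suppose that $f(B)-f(A)\in\bS_1$ for every $f\in\ROL$. Then there is a unique real function $\xi$, integrable with weight $\jp t^{-1}$, such that \eqref{tf} holds for every $f\in\ROL$. With this $\xi$, formula \eqref{tf} holds for each $f\in\OL_1$ such that $f(B)-f(A)\in\bS_1$.
\end{thm}

\Pf Write $B=W(A+K)W^*$ as in Theorem \ref{struct}, and let $\xi$ correspond to $\{A,A+K\}$. Let $f\in\OL_1$ and $f(B)-f(A)\in\bS_1$. Since $\bar f$ has the same properties, we may assume that $f$ is real. Put $T=f(A+K)$. Then $T-f(A)\in\bS_1$, and so $WTW^*-T=f(B)-T\in\bS_1$.

Apply \eqref{zero} to the operators $\f(T)$, $\f\in C_c^\infty(\R)$. It shows that the integrable spectral shift function for $\{T,WTW^*\}$ is constant, and hence zero. By (i), $\trace(f(B)-T)=0$. It remains to apply Theorem \ref{main} to $\{A,A+K\}$. Uniqueness is proved as before. \bl

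Finally, condition \eqref{wt} is the only restriction on the spectral shift function.

\begin{thm}\label{inv}
Every real function $\xi$ satisfying \eqref{wt} is a spectral shift function for a pair $\{A,A+K\}$ with a bounded self-adjoint $K$ such that $K\jp A^{-\g}\in\bS_1$.
\end{thm}

\Pf Cutting $\xi$ into layers, we can write $\xi=\sum_j\pm\eta_j$, where $0\le\eta_j\le1$, $\eta_j$ is supported in an interval $[n_j,n_j+1]$, and $\sum\eta_j=|\xi|$. By Krein's theorem on rank one perturbations \cite{K}, $\eta_j$ is the spectral shift function for a pair $\{A_j,A_j+K_j\}$, where $A_j$ has spectrum in $[n_j,n_j+1]$ and $K_j\ge0$ has rank at most one and trace $\int\eta_j\le1$.

For the terms with the minus sign, interchange the two operators of the pair. The direct sum of all these pairs is a pair $\{A,A+K\}$ with $\|K\|\le1$ and
$$\|K\jp A^{-\g}\|_{\bS_1}\le\const\sum_j\jp{n_j}^{-\g}\int\eta_j\le\const\int_\R|\xi(t)|\jp t^{-\g}\,\rd t.$$
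Summing the trace formulae for $f\in C_c^\infty(\R)$, we see that $\xi$ is its spectral shift function. \bl

\end{document}
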